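\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ep}{\epsilon}

\title{Random Tur\'an Numbers of Expansions via Color Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a strictly balanced Sidorenko $k$-graph with no vertex in all of its edges, and let $F^{(r)}$ be its $r$-uniform expansion. For $r>k|F|^2v(F)$, Nie and Spiro determined the size of a largest $F^{(r)}$-free subgraph of the random hypergraph $G_{n,p}^r$ up to logarithmic factors. They also showed that their formula fails if no expansion of $F$ is Sidorenko.

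We give a short, self-contained proof of both statements, valid in the wider range $r\ge k|F|^2$. It builds containers only for $F$ itself, and turns these into containers for $F^{(r)}$ in one step by means of $O(\log n)$ vertex colorings.
\end{abstract}

\section{Introduction}
This paper gives a new proof of a theorem linking random Tur\'an numbers, the Sidorenko property and expansions. An \emph{$r$-graph} is an $r$-uniform hypergraph. We write $v(F)$, $|F|$ and $\Delta(F)$ for the number of vertices, the number of edges and the maximum degree of $F$. The \emph{$k$-density} of a $k$-graph $F$ with $|F|\ge 3$ is
\[d_k(F):=\max_{F'\sub F,\ |F'|\ge 2}\frac{|F'|-1}{v(F')-k},\]
and $F$ is \emph{strictly $k$-balanced} if only $F'=F$ attains the maximum.

\subsection{Random Tur\'an Problems}
For $r$-graphs $G$ and $J$, let $\ex(G,J)$ be the largest number of edges in a $J$-free subgraph of $G$. The random Tur\'an problem concerns $G=G_{n,p}^r$, in which the $r$-subsets of $[n]$ appear independently with probability $p$. As usual, \emph{a.a.s.}\ means with probability tending to $1$, and $f\ll g$ means $f=o(g)$.

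Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} essentially settled the problem for $J$ that are not $r$-partite. For $r$-partite $J$, the usual route to an upper bound is that of Morris and Saxton~\cite{MS}. One first proves \emph{balanced supersaturation}, meaning that every dense host has a well-distributed family of copies of $J$. One then applies the container method of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. Most of the work tends to lie in the first step.

\subsection{Sidorenko Hypergraphs}
\begin{defn}
For $k$-graphs $F$ and $H$, let $t_F(H)$ be the probability that a uniformly random map $V(F)\to V(H)$ is a \emph{homomorphism}, that is, sends every edge onto an edge. Write $t(H)=k!|H|/v(H)^k$ for this probability when $F$ is a single edge. Then $F$ is \emph{Sidorenko} if $t_F(H)\ge t(H)^{|F|}$ for all $H$.
\end{defn}

Conlon, Lee and Sidorenko~\cite{CLS} showed that when this property fails, the deletion bound for the Tur\'an number can be improved by a power of $n$. Nie and Spiro~\cite{NSsid} carried this over to random hosts.

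\subsection{Hypergraph Expansions}
\begin{defn}
For a $k$-graph $F$ and $r\ge k$, the \emph{expansion} $F^{(r)}$ is formed by adding $r-k$ new vertices to every edge, with no new vertex used twice.
\end{defn}

Tur\'an numbers of expansions are surveyed in~\cite{MV}. In the random setting, Mubayi and Yepremyan~\cite{MY} and Nie~\cite{Nie} obtained tight bounds for expansions of even cycles when $r\ge4$. The general result is due to Nie and Spiro.

\begin{thm}[{\cite[Theorem 2.1]{NS}}]\label{thm:NS}
Suppose the $k$-graph $F$ is strictly $k$-balanced and $2\le\Delta(F)<|F|$, and put $\beta=k-1/d_k(F)$. When $F$ is Sidorenko and $r>k|F|^2v(F)$, a.a.s.
\[
\ex(G_{n,p}^r,F^{(r)})=
\begin{cases}
\max\{\Theta(pn^{r-1}),\ n^{\beta}(\log n)^{\Theta(1)}\} & \text{if } p\gg n^{\beta-r},\\
(1+o(1))p\binom nr & \text{if } n^{-r}\ll p\ll n^{\beta-r}.
\end{cases}
\]
When no expansion of $F$ is Sidorenko, this formula is false for every $r$.
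\end{thm}

In~\cite{NS} the factor $(\log n)^{\Theta(1)}$ is $(\log n)^{-1}$ in the lower bound and an unspecified power of $\log n$ in the upper bound. The proof there starts from a balanced supersaturation theorem of Jiang and Longbrake~\cite{JL}. It raises the uniformity with two lifting theorems, which rely on regularizing codegrees and on embedding tight trees, and then applies a container theorem to $r$-graphs. Later work on particular expansions~\cite{BGM,NSKst} also goes through balanced supersaturation in uniformity $r$.

\section{Main Results}
We prove the following form of Theorem~\ref{thm:NS}.

\begin{thm}\label{thm:main}
Suppose the $k$-graph $F$ is strictly $k$-balanced and $2\le\Delta(F)<|F|$, and put $\beta=k-1/d_k(F)$.
\begin{itemize}
\item[(a)] Let $F$ be Sidorenko and $r\ge k|F|^2$. If $n^{-r}\ll p\ll n^{\beta-r}$, then a.a.s.\ $\ex(G_{n,p}^r,F^{(r)})=(1+o(1))p\binom nr$. If $p\gg n^{\beta-r}$, then a.a.s.
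\[\max\{\Omega(pn^{r-1}),\ n^\beta(\log n)^{-1}\}\le \ex(G_{n,p}^r,F^{(r)})\le O\big(\max\{pn^{r-1},\ n^\beta(\log n)^3\}\big).\]
\item[(b)] Let $r\ge k$ be such that $F^{(r)}$ is not Sidorenko, and let $p=n^{\beta-r+1/|F|}$. Then there is an $\eta>0$ such that a.a.s.\ $\ex(G_{n,p}^r,F^{(r)})\ge n^{\beta+\eta}$.
\end{itemize}
\end{thm}

The value of $p$ in (b) satisfies $p\gg n^{\beta-r}$ and $pn^{r-1}\le n^\beta$, so (b) contradicts the formula of Theorem~\ref{thm:NS}. Hence Theorem~\ref{thm:main} contains all of Theorem~\ref{thm:NS}, and it saves a factor $v(F)$ in the range of $r$. We do not recover the separate results of~\cite{NS} on complete bipartite graphs and theta graphs for small $r$.

\subsection{General Tools}
The upper bound is a union bound over the following family.

\begin{thm}\label{thm:containers}
Let $F$ and $r$ be as in Theorem~\ref{thm:main}(a). There is a family of $\exp(O(n^\beta(\log n)^3))$ $r$-graphs on $[n]$, each with $O(n^{r-1})$ edges, such that every $F^{(r)}$-free $r$-graph on $[n]$ is contained in one of them.
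\end{thm}

The new point of this paper is to lift containers, rather than supersaturation, from $F$ to $F^{(r)}$. No copies of $F^{(r)}$ are counted in the proof of Theorem~\ref{thm:containers}, and the only codegree bound used is the trivial one for copies of $F$ in a complete $k$-graph.

The individual ingredients have earlier sources. Color coding is due to Alon, Yuster and Zwick~\cite{AYZ}. Studying an expansion through shadows and sunflowers is standard in the deterministic problem~\cite{KMV,MV}, and edge-colored shadows were used to count hypergraphs without loose cycles in~\cite{HK}. Containers for multicolored structures appear in~\cite{FOU,ST}, and iterating containers down to polynomially small density follows~\cite{FMS,JL,MS}. The container lemma we use is a weak form of one of Campos and Samotij~\cite{CS}. The argument for Theorem~\ref{thm:main}(b) is that of~\cite{NSsid}, which builds on~\cite{CLS}. We prove everything needed in full, including these last two results.

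\medskip
\textbf{Organization}. Section~\ref{sec:containers} proves Theorem~\ref{thm:containers}. Section~\ref{sec:general} records two short lemmas on random Tur\'an numbers, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Logarithms are natural, $n$ is large, and implicit constants depend only on $F$ and $r$.

\section{Containers for Expansions}\label{sec:containers}
For the rest of the paper, $F$ is a strictly $k$-balanced $k$-graph with $2\le \Delta(F)<|F|$ and edges $f_1,\dots,f_\ell$. Thus $k\ge2$ and $\ell\ge 3$. Put
\[v=v(F),\qquad d=d_k(F)=\frac{\ell-1}{v-k},\qquad \beta=k-\frac1d,\qquad \ep=\frac1{\ell(\ell-1)}.\]
There are no isolated vertices in $F$, since deleting one would increase the ratio defining $d$. As $v>k$, and as two intersecting edges span at most $2k-1$ vertices,
\begin{equation}\label{eq:d}
\frac{1}{\ell-1}\le\frac1d\le k-1,\qquad\text{and so}\qquad \beta\ge1.
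\end{equation}
Finally, if $j\ge2$ edges of $F$ span $u$ vertices, then
\begin{equation}\label{eq:gap}
u-k-\frac{j-1}{d}\ge(\ell-j)\ep.
\end{equation}
Indeed, both sides vanish when $j=\ell$. When $j<\ell$, the left side is positive by strict balance and is an integer multiple of $1/(\ell-1)=\ell\ep$.

\subsection{Proof Sketch}
Take $F=C_4$, and let $H$ be a $C_4^{(r)}$-free $r$-graph. Color its vertices with $0,1,2,3,4$. Let $G_i$ be the graph of pairs of color $0$ that extend to an edge of $H$ using only vertices of color $i$. Extensions in different colors are automatically disjoint, so no $4$-cycle has its $i$th edge in $G_i$ for every $i$.

Containers for this graph problem give $A_i\supseteq G_i$ with few copies of $C_4$ in $A_1\cap\dots\cap A_4$. By the Sidorenko property, this intersection is sparse. We do this for $O(\log n)$ colorings, and take as our container all $r$-sets consistent with the resulting graphs $A_i$.

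If a pair has four disjoint extensions in the container, then it lies in one of the sparse intersections. Every other pair has degree $O(n^{r-3})$, so these other pairs account for $O(n^{r-1})$ edges. For large $r$, there are even fewer $r$-sets all of whose pairs lie in the sparse intersections.

\subsection{A Container Lemma}
For a hypergraph $\cH$, let $\Delta_j(\cH)$ be the largest number of edges through a set of $j$ vertices, and let $\cH[C]$ be the subgraph induced on $C$. A vertex set is \emph{independent} if it contains no edge.

Up to constants, the next lemma follows from~\cite[Theorem A]{CS}. We define the containers as in the hard-core proof of~\cite[Theorem B]{CS}, and bound their edges by a coupling and the Cauchy--Schwarz inequality.

\begin{lem}\label{lem:HCL}
Let $\cH$ be an $\ell$-graph on a finite set $V$, let $0<q\le 1/2$, and let $\Lambda=\max_{2\le j\le\ell}\Delta_j(\cH)q^{1-j}$. There is a family of at most $(|V|+1)^{4^{\ell+2}q|V|}$ sets $C\sub V$, each with $|\cH[C]|\le\Lambda|V|$, such that every independent set is contained in one of them.
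\end{lem}
\begin{proof}
Put $\delta=4^{-\ell-1}$, and let $V_q$ contain each vertex independently with probability $q$. For $S\sub V$ define
\[Z(S)=\Pr[S\cup V_q\text{ is independent}],\qquad C(S)=\{x\in V: Z(S\cup\{x\})\ge(1-\delta)Z(S)\}.\]
Our family consists of the sets $C(S)$ with $S$ independent and $|S|\le 2q|V|/\delta$, so it has the stated size.

Given an independent set $I$, choose $S\sub I$ maximal subject to $Z(S)\le(1-\delta)^{|S|}$. The empty set satisfies this condition, so $S$ exists. Clearly $S\sub C(S)$, and maximality gives $I\sm S\sub C(S)$. Moreover,
\[e^{-2q|V|}\le(1-q)^{|V|}\le Z(S)\le e^{-\delta|S|},\]
so $|S|\le 2q|V|/\delta$. Thus $I$ lies in a member of the family.

Now fix an independent set $S$ and write $C=C(S)$. Let $R$ have the law of $V_q$ conditioned on $S\cup V_q$ being independent. Then $R$ is independent, and
\[\Pr[x\in R]=q\,Z(S\cup\{x\})/Z(S)\ge(1-\delta)q\qquad\text{for all }x\in C.\]
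Reveal $R$ one vertex at a time. Given the history, the next vertex $x$ lies in $R$ with probability $qz_1/(qz_1+(1-q)z_0)$. Here $z_1$ and $z_0$ are the probabilities that $S\cup V_q$ is independent, given that $V_q$ has this history and that $x\in V_q$ or $x\notin V_q$, respectively. Since $z_1\le z_0$, the ratio is at most $q$. By using the same uniform random number in $[0,1]$ to decide $x$ for both sets, we can therefore couple $R$ with a copy $W$ of $V_q$ so that $R\sub W$. In particular,
\[\Pr[x\in W\sm R]\le\delta q\qquad\text{for all }x\in C.\]

For $x\in C$, let $D_x$ count the edges of $\cH[C]$ through $x$, and let $N_x$ count those among them that lie in $W$. Then $\E N_x^2=\sum q^{2\ell-|E\cap E'|}$, summed over ordered pairs $E,E'$ of edges of $\cH[C]$ through $x$. Fix $E$. The terms with $E\cap E'=\{x\}$ contribute at most $D_xq^{2\ell-1}$. For each $T\sub E$ with $|T|\ge2$, the terms with $E\cap E'=T$ contribute at most $\Delta_{|T|}(\cH)q^{2\ell-|T|}\le\Lambda q^{2\ell-1}$. Hence
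\[\E N_x^2\le q^{2\ell-1}D_x(D_x+2^\ell\Lambda)\le q^{2\ell-1}(D_x+2^\ell\Lambda)^2.\]
Because $R$ is independent, every edge inside $W$ has a vertex in $W\sm R$. By Cauchy--Schwarz,
\[q^\ell|\cH[C]|\le\sum_{x\in C}\E\big[N_x\mathbf 1_{x\in W\sm R}\big]\le\sum_{x\in C}\sqrt{\delta q\,\E N_x^2}\le q^\ell\sqrt\delta\,\big(\ell|\cH[C]|+2^\ell\Lambda|V|\big).\]
As $\sqrt\delta=2^{-\ell-1}$ and $\ell\le2^\ell$, this gives $|\cH[C]|\le\Lambda|V|$.
\end{proof}

\subsection{Rainbow Containers}
\begin{defn}
A \emph{system} is a tuple $\mathbf G=(G_1,\dots,G_\ell)$ of $k$-graphs on $[n]$, and its \emph{core} is $G_1\cap\dots\cap G_\ell$. Containment of systems is coordinatewise. A system is \emph{rainbow-free} if no injection $\phi:V(F)\to[n]$ has $\phi(f_i)\in G_i$ for all $i$.
\end{defn}

\begin{prop}\label{prop:rainbow}
If $F$ is Sidorenko, then there is a family of $\exp(O(n^\beta(\log n)^2))$ systems, each with a core of size at most $n^{k-\ep}$, such that every rainbow-free system is contained in one of them.
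\end{prop}
\begin{proof}
Let $\mathbf A$ be a system whose core $U$ has size $\rho n^k$ with $\rho>n^{-\ep}$. We will find $\exp(O(n^\beta\log n))$ systems with cores of size at most $|U|/2$, such that every rainbow-free $\mathbf G\sub\mathbf A$ is contained in one of them. The proposition then follows by starting from the complete system and, for at most $\log_2 n$ rounds, replacing in this way every system whose core is too large.

Let $\cH$ be the $\ell$-graph on $V=U\times[\ell]$ with an edge $\{(\phi(f_i),i):i\in[\ell]\}$ for each injective homomorphism $\phi$ from $F$ to $U$. Put
\[L=4\ell(v!)^2,\qquad q=\frac{L}{\rho n^{1/d}}.\]
Then $q|V|=L\ell n^\beta$. Also $q\le1/2$, since $\ep<1/d$ by \eqref{eq:d}.

Consider $j\ge2$ vertices $(X_i,i)$ lying in an edge of $\cH$, and suppose that the corresponding $j$ edges $f_i$ span $u$ vertices of $F$. An injection with $\phi(f_i)=X_i$ for these $i$ maps those $u$ vertices onto $\bigcup X_i$. So at most $v!\,n^{v-u}$ edges of $\cH$ contain the $j$ given vertices. By \eqref{eq:gap} and $n^{-\ep}<\rho$,
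\[v!\,n^{v-u}\,q^{1-j}\,|V|=\frac{\ell\, v!}{L^{j-1}}\,\rho^j\,n^{v-u+k+(j-1)/d}\le\frac{\rho^jn^{v-(\ell-j)\ep}}{4\,v!}\le\frac{\rho^\ell n^v}{4\,v!}.\]
Lemma~\ref{lem:HCL} thus covers the independent sets of $\cH$ by $\exp(O(n^\beta\log n))$ sets $C$ with $|\cH[C]|\le\rho^\ell n^v/(4\,v!)$.

For each such $C$, form a system $\mathbf A'$ by deleting from $A_i$ every $X\in U$ with $(X,i)\notin C$. If $\mathbf G\sub\mathbf A$ is rainbow-free, then $\{(X,i)\in V:X\in G_i\}$ is independent in $\cH$. It therefore lies in some $C$, and $\mathbf G$ lies in the corresponding $\mathbf A'$.

It remains to bound the core $U'$ of $\mathbf A'$, which we regard as a $k$-graph on $[n]$. We have $U'\times[\ell]\sub C$, so each injective homomorphism from $F$ to $U'$ gives an edge of $\cH[C]$. Each edge arises at most $v!$ times, so there are at most $\rho^\ell n^v/4$ such homomorphisms. Since $\rho^\ell\ge n^{-1/2}$, the number of non-injective maps $V(F)\to[n]$ is at most $v^2n^{v-1}\le\rho^\ell n^v/4$. The Sidorenko property now gives
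\[(k!|U'|/n^k)^\ell\le t_F(U')\le\rho^\ell,\]
and so $|U'|\le|U|/k!\le|U|/2$.
\end{proof}

\subsection{Color Coding: Proof of Theorem~\ref{thm:containers}}
\begin{proof}[Proof of Theorem~\ref{thm:containers}]
A \emph{sunflower} is a tuple $(X,Y_1,\dots,Y_\ell)$ of pairwise disjoint subsets of $[n]$ with $|X|=k$ and $|Y_i|=r-k$. A coloring $\chi:[n]\to\{0,1,\dots,\ell\}$ \emph{separates} it if $\chi=0$ on $X$ and $\chi=i$ on $Y_i$ for each $i$. There are at most $n^{\ell r}$ sunflowers, and a random coloring separates a given one with probability at least $(\ell+1)^{-\ell r}$. By a union bound, we may fix a set $\mathcal X$ of $O(\log n)$ colorings such that every sunflower is separated by one of them.

For a $k$-set $X$ and $i\in[\ell]$, say that an $r$-set $h\supseteq X$ has \emph{$\chi$-type $(X,i)$} if $\chi=0$ on $X$ and $\chi=i$ on $h\sm X$. For every way of assigning to each $\chi\in\mathcal X$ a system $\mathbf A^\chi$ from Proposition~\ref{prop:rainbow}, define
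\[K=\Big\{h\in\tbinom{[n]}r:\ X\in A_i^\chi\text{ whenever $\chi\in\mathcal X$ and $h$ has $\chi$-type }(X,i)\Big\}.\]
This gives $\exp(O(n^\beta(\log n)^3))$ $r$-graphs $K$.

We first show that they cover every $F^{(r)}$-free $r$-graph $H$. For $\chi\in\mathcal X$, let $G_i^\chi$ be the set of $X$ such that some edge of $H$ has $\chi$-type $(X,i)$. Suppose an injection $\phi$ had $\phi(f_i)\in G_i^\chi$ for all $i$. Then $\phi(V(F))$ would have color $0$, and each $\phi(f_i)$ would extend to an edge of $H$ using only vertices of color $i$. These $\ell$ edges would form a copy of $F^{(r)}$. Hence $\mathbf G^\chi$ is rainbow-free, and we may choose $\mathbf A^\chi\supseteq\mathbf G^\chi$ for every $\chi$. With this choice, $H\sub K$.

We now bound the size of an arbitrary $K$. Let $B$ be the union of the cores of the systems $\mathbf A^\chi$, so that $|B|=O(n^{k-\ep}\log n)$. Suppose $(X,Y_1,\dots,Y_\ell)$ is a sunflower with $X\cup Y_i\in K$ for all $i$. Some $\chi\in\mathcal X$ separates it, so $X\in A_i^\chi$ for all $i$, and thus $X\in B$.

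Consequently, for a $k$-set $X\notin B$, a maximal collection of disjoint sets $Y$ in the link $\{h\sm X:X\sub h\in K\}$ has fewer than $\ell$ members. Their union has at most $\ell r$ vertices and meets every set in the link, so $X$ lies in at most $\ell r\,n^{r-k-1}$ edges of $K$. In total, at most $\ell r\,n^{r-1}$ edges of $K$ have a $k$-subset outside $B$.

Since $r\ge k\ell^2$, every other edge is the union of $\ell^2$ members of $B$ and $r-k\ell^2$ further vertices. The number of these edges is at most
\[|B|^{\ell^2}n^{r-k\ell^2}=O\big(n^{r-\ell/(\ell-1)}(\log n)^{\ell^2}\big)=o(n^{r-1}).\]
Therefore $|K|=O(n^{r-1})$.
\end{proof}

\section{General Random Tur\'an Results}\label{sec:general}
In this section $J$ is any $r$-graph with at least one edge. The first lemma is the standard union bound over containers.

\begin{lem}\label{lem:upper}
Suppose every $J$-free $r$-graph on $[n]$ lies in one of at most $e^\tau$ given $r$-graphs, each with at most $M$ edges, where $\tau=\tau(n)\to\infty$. Then a.a.s.\ $\ex(G_{n,p}^r,J)\le\max\{e^2pM,2\tau\}$.
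\end{lem}
\begin{proof}
Let $m$ be the least integer exceeding this maximum. Each given $r$-graph $K$ shares at least $m$ edges with $G_{n,p}^r$ with probability at most $\binom{|K|}mp^m\le(epM/m)^m\le e^{-2\tau}$. The probability that some $K$ does so is at most $e^{-\tau}\to0$.
\end{proof}

The second lemma, together with its proof, is taken from~\cite{NSsid}.

\begin{lem}\label{lem:lower}
Let $G$ and $Q$ be $r$-graphs, and let $N$ be the number of copies of $J$ in $G$. For every integer $s\ge1$,
\[\ex(G,J)\ge t(Q)^s|G|-t_J(Q)^sN.\]
\end{lem}
\begin{proof}
Take $s$ independent uniformly random maps $V(G)\to V(Q)$, and keep the edges of $G$ that all of them send onto edges of $Q$. An edge survives with probability $t(Q)^s$, and a copy of $J$ survives with probability $t_J(Q)^s$. Delete one edge from each surviving copy and take expectations.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}
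\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $G=G_{n,p}^r$, $J=F^{(r)}$ and $x=pn^{r-\beta}$, and let $N$ count the copies of $J$ in $G$. Since $v(J)=v+\ell(r-k)=r+(\ell-1)(r-\beta)$, we have
\begin{equation}\label{eq:N}
\E N\le p^\ell n^{v(J)}=pn^rx^{\ell-1}.
\end{equation}
Also, Chebyshev's inequality gives $|G|=(1+o(1))p\binom nr$ a.a.s.\ whenever $p\gg n^{-r}$.

\medskip
\noindent\textbf{Part (a).} If $n^{-r}\ll p\ll n^{\beta-r}$, then $x\to0$, so a.a.s.\ $N=o(pn^r)$ by \eqref{eq:N} and Markov's inequality. Since $|G|-N\le\ex(G,J)\le|G|$, the first assertion follows.

Now let $p\gg n^{\beta-r}$. The upper bound is Theorem~\ref{thm:containers} combined with Lemma~\ref{lem:upper}. For the lower bound, put $p_0=2\,r!\,n^{\beta-r}/\log n$. This lies in the range just treated, because $\beta\ge1$. Coupling so that $G_{n,p_0}^r\sub G$, we obtain $\ex(G,J)\ge n^\beta/\log n$ a.a.s.

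It remains to prove $\ex(G,J)=\Omega(pn^{r-1})$, for which we may now assume $pn^{r-1}\ge n^\beta/\log n$. The edges of $G$ through a fixed vertex form a $J$-free subgraph, since $\Delta(J)=\Delta(F)<\ell$. Their number is binomial with mean $p\binom{n-1}{r-1}\to\infty$, and so is a.a.s.\ at least half its mean.

\medskip
\noindent\textbf{Part (b).} Here $x=n^{1/\ell}$, and $p\le1$ by \eqref{eq:d}. Choose an $r$-graph $Q$ with $t_J(Q)<a^\ell$, where $a=t(Q)$. Necessarily $0<a<1$. Fix $\gamma>0$ with $t_J(Q)\le a^{\ell+\gamma}$, and then fix $\theta\in(0,1)$ with $\theta(\ell-1+\gamma)>\ell-1$.

Let $s$ be the least integer such that $y:=a^s\le x^{-\theta}$, so that $s\ge1$ and $y>ax^{-\theta}$. By \eqref{eq:N},
\[\E\big[t_J(Q)^sN\big]\le y^{\ell+\gamma}pn^rx^{\ell-1}\le ypn^r\,x^{\ell-1-\theta(\ell-1+\gamma)}=o(ypn^r).\]
Markov's inequality and Lemma~\ref{lem:lower} now show that a.a.s.
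\[\ex(G,J)\ge(1-o(1))\,yp\binom nr=\Omega(x^{1-\theta}n^\beta).\]
This proves (b) with $\eta=(1-\theta)/(2\ell)$.
\end{proof}

\end{document}
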